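\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\pf{\begin{proof}}
\def\epf{\end{proof}}
\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\NA}{\mathcal B}
\newcommand{\Ug}{\mathfrak U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Hh}{\mathrm H}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Ext}{\operatorname{Ext}}
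\newcommand{\Cotor}{\operatorname{Cotor}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title{Liftings of post-Nichols algebras of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pointed Hopf algebras of finite Gelfand-Kirillov dimension whose group is finite abelian and whose Nichols algebra is finite-dimensional, provided that no component of the braiding is of Cartan type $A$ or $D$ at $-1$. Each of them is built from a finite-dimensional pointed Hopf algebra $u$ and a Lie algebra of twisted derivations of $u$. When $u$ is a small quantum group, all of them embed into Lusztig's quantum group. We also prove a structure theorem that allows primitive elements.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work over an algebraically closed field $\ku$ of characteristic $0$. Throughout, $H$ is a pointed Hopf algebra whose group $G$ of group-like elements is finite and abelian. We write $\gr H\simeq R\#\ku G$, and we assume that the infinitesimal braiding $V=R^1$ is finite-dimensional. Thus $V$ is of diagonal type and its Dynkin diagram is labelled by roots of unity.

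To classify those $H$ with $\GK H<\infty$ one has to find the possible $V$, then the possible $R$, and finally to recover $H$ from $\gr H$. The first step is complete.

\begin{theorem}\label{th:roots} \cite{AG2,H}
The Nichols algebra $\NA(V)$ has finite $\GK$ if and only if its root system is finite. In that case every vertex labelled $1$ is isolated, and $\dim\NA(V)<\infty$ if and only if there is no such vertex. \qed
\end{theorem}

The second step asks for the post-Nichols algebras of $V$ with finite $\GK$ \cite[Question 3.2]{AAH1}. It was solved for almost all connected diagrams in \cite{ASa,ACS1,ACS2}. The third step is known when $R=\NA(V)$ is finite-dimensional \cite{AS3,AG1}. Over infinite groups it was carried out for domains with generic braiding \cite{AS2,AA} and for the Jordan and super Jordan planes \cite{AAH1}. In all these settings $R=\NA(V)$, so that it is enough to deform the relations of $\NA(V)$. At roots of unity $R$ can be larger, as Lusztig's divided powers show, and to our knowledge the liftings of these larger algebras have not been classified. We classify them here.

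Call $V$ \emph{admissible} if no vertex is labelled $1$ and no connected component is of Cartan type $A_n$ ($n\ge1$) or $D_n$ with label $-1$. This allows every other finite-dimensional Nichols algebra of diagonal type, including the super, modular and unidentified ones, with any number of components.

To a lifting $u$ of $\NA(V)$ we attach in \S\ref{subsec:twisted} a finite-dimensional graded Lie algebra $\fl(u)$ with a subspace $\fl_0(u)$. Both are defined by linear equations. Our main result is the following.

\begin{theorem}\label{th:main}
If $V$ is admissible, then the following are equivalent:
\begin{enumerate}
\item\label{it:gk} $\GK H<\infty$.
\item\label{it:list} $\dim \NA(V)<\infty$, and $H\simeq\Ug(u,\fp)$ for a lifting $u$ of $\NA(V)$ and a proper Lie datum $\fp$ for $u$, see \S\ref{subsec:U}.
\end{enumerate}
The pair $(u,\fp)$ is unique up to isomorphism. It determines a graded Lie subalgebra $\fm\subseteq\fl(u)$ with $\fm\cap\fl_0(u)=0$; the algebra $H$ is noetherian and $\GK H=\dim\fm$. If $G$ acts faithfully on $V$, then $\fp\mapsto\fm$ is a bijection from the proper Lie data onto the set of such subalgebras.
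\end{theorem}

\pf
\eqref{it:gk} $\Rightarrow$ \eqref{it:list} follows from Propositions \ref{prop:u} and \ref{prop:exhaust}. The converse, the properties of $H$ and the uniqueness follow from Proposition \ref{prop:U}. The last claim is Lemma \ref{lem:data}.
\epf

The liftings $u$ are listed in \cite{AG1}; they form the case $\fm=0$. For small quantum groups the theorem becomes a characterization of Lusztig's construction \cite{L}. Let $\fg$ be a simple Lie algebra with Cartan subalgebra $\fh$ and symmetrized Cartan matrix $(d_ia_{ij})$. Let $q$ have odd order $\ell>3$, prime to $\det(d_ia_{ij})$. Let $U$ be Lusztig's divided power algebra modulo the relations $K_i^\ell=1$, and let $\Fr:U\to U(\fg)$ be the quantum Frobenius map. Its algebra of coinvariants is $u_q(\fg)$.

\begin{theorem}\label{th:lusztig}
Let $H\supseteq u_q(\fg)$ be a pointed Hopf algebra with the same group-like and skew-primitive elements as $u_q(\fg)$. Then $\GK H<\infty$ if and only if
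\[
H\simeq\{a\in U:\ (\id\ot\Fr)\Delta(a)\in U\ot U(\fm)\}
\]
for a Lie subalgebra $\fm\subseteq\fg$ with $\fm\cap\fh=0$.
\end{theorem}

Vertices labelled $1$ bring in all connected Hopf algebras, so no comparable list can be expected in their presence. We show that they split off as a quotient.

\begin{theorem}\label{th:extension}
Assume that $\GK H<\infty$ and that no vertex of $V$ has a label of order $2$ or $3$. Let $u$ be the subalgebra generated by $G$ and the skew-primitive elements $x_i$ attached to the vertices not labelled $1$. Let $\overline H$ be the quotient of $H$ by the ideal generated by these $x_i$. Then $u=H^{\operatorname{co}\overline H}\,\ku G$, and every vertex of the Dynkin diagram of $\overline H$ is labelled $1$.
\end{theorem}

We do not classify the extensions in Theorem \ref{th:extension}, and we do not treat the components of type $A$ or $D$ at $-1$.

Section \ref{sec:types} isolates the tool used in all the proofs: a subgroup of $\widehat G$ that contains the weights of the generators of higher degree, but no weight of a vertex with label $\neq1$. Section \ref{sec:post} deals with post-Nichols algebras. It shows that $R$ has no new $2$-cocycles of transparent type, which is the reason why the generators of higher degree lift to twisted derivations of $u$. Section \ref{sec:liftings} contains the construction of $\Ug(u,\fp)$ and the proofs of the theorems.

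Twisted derivations are due to Davydov \cite{D}; we need a version graded by Yetter-Drinfeld types. The corresponding Ore extensions are of the kind studied in \cite{BOZZ}. For the degeneration to a Nichols algebra in \S\ref{subsec:label1}, compare \cite{Me}.

\subsection{Notation}
See \cite{AS1} for the basic theory. The coradical filtration of $H$ is $(H_n)_{n\ge0}$, and $R^d$ is the graded dual of $R$. An element $a$ has \emph{weight} $\chi\in\widehat G$ if $hah^{-1}=\chi(h)a$ for all $h\in G$. It is \emph{$g$-primitive} if $\Delta(a)=a\ot1+g\ot a$. We use freely that $\GK R\le\GK H$, and that a connected graded braided Hopf algebra is free on both sides over a graded Hopf subalgebra.

\section{Transparent types}\label{sec:types}

\subsection{Types}
A \emph{type} is a pair $s=(g,\chi)\in G\times\widehat G$, and its \emph{label} is $\chi(g)$. Set $\langle s,s'\rangle=\chi(g')\chi'(g)$, where $s'=(g',\chi')$. We keep this notation for $s$ and $s'$ throughout. Every Yetter-Drinfeld module over $\ku G$ is a direct sum of one-dimensional modules, and these are indexed by types. Hence a graded module $M$ with finite-dimensional components has a class $[M]\in\mathbb Z[G\times\widehat G][[t]]$.

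Fix a basis $(x_i)$ of $V$ with types $s_i=(g_i,\chi_i)$ and labels $q_i$. The edges of the Dynkin diagram carry the scalars $\langle s_i,s_j\rangle$. If $q_i\ne1$, we also write $x_i$ for the unique $g_i$-primitive lift of weight $\chi_i$ in $H$.

Let $\Lambda$ be the group generated by the $s_i$. It contains all types of $R$. We say that $s\in\Lambda$ is \emph{transparent} if its label is $1$ and $\langle s,s_i\rangle=1$ for all $i$. The transparent types form a subgroup $\Sigma$ of $\Lambda$. Let $\Xi$ be the image of $\Sigma$ in $\widehat G$.

\begin{lemma}\label{lem:Xi}
If $q_i\ne1$, then $\chi_i\notin\Xi$.
\end{lemma}

\pf
If $(g,\chi_i)\in\Sigma$, then $\chi_i(g)=1$ and $\chi_i(g_i)\chi_i(g)=1$. Thus $q_i=1$.
\epf

\subsection{Winding automorphisms}

\begin{lemma}\label{lem:char}
There is a group homomorphism from $\Sigma$ to the group of algebra maps $H\to\ku$ that sends $s$ to an extension of $\chi$, again called $\chi$, such that
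\begin{equation}\label{eq:YD}
gag^{-1}=\chi^{-1}(a_{(1)})\,a_{(2)}\,\chi(a_{(3)}),\qquad a\in H.
\end{equation}
\end{lemma}

\pf
By \cite{AMS} there is a coalgebra projection $\pi:H\to\ku G$ that is a map of $\ku G$-bimodules. It makes $H$ a $\ku G$-bicomodule. Each $H_n$ is spanned by elements $a$ having a left degree $l$, a right degree $r$ and a weight $\psi$. Comparing with $\gr H$, we see that $(lr^{-1},\psi)\in\Lambda$.

Let $G_1=\{h\in G:(h,\varepsilon)\in\Lambda\}$, and let $p:H\to\ku[G/G_1]$ be induced by $\pi$. We claim that the coalgebra maps $a\ot b\mapsto p(ab)$ and $a\ot b\mapsto p(a)p(b)$ coincide. They agree on the coradical of $H\ot H$. Suppose that they agree in filtration degree $<n$, and let $a\ot b$ have degree $n$, with data $(l,r,\psi)$ and $(l',r',\psi')$. Then $v=p(ab)-p(a)p(b)$ satisfies $\Delta(v)=v\ot rr'+ll'\ot v$, so $v$ is a multiple of $ll'-rr'$. If $\psi\psi'\neq\varepsilon$, then $v=0$ because $v$ has weight $\psi\psi'$. If $\psi\psi'=\varepsilon$, then $ll'\equiv rr'\bmod G_1$, and again $v=0$. The claim follows.

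If $s\in\Sigma$, then $\langle s,\Lambda\rangle=1$. Hence $\chi$ is trivial on $G_1$, and $\chi\circ p$ is an algebra map. For $a$ as above, the right side of \eqref{eq:YD} is $\chi(l^{-1}r)a=\psi(g)a$.
\epf

Define commuting algebra automorphisms by $\tau_s(a)=\chi^{-1}(a_{(1)})a_{(2)}$ and $\rho_s(a)=a_{(1)}\chi(a_{(2)})$. By \eqref{eq:YD},
\begin{equation}\label{eq:tau}
\Ad g=\tau_s\rho_s,\qquad \Delta\tau_s=(\tau_s\ot\id)\Delta=(\Ad g\ot\tau_s)\Delta .
\end{equation}
An algebra map $H\to\ku$ kills every element of non-trivial weight. Hence $\tau_s(h)=\chi(h)^{-1}h$ for $h\in G$, and $\tau_s(x_i)=\chi_i(g)x_i$ if $q_i\neq1$.

\subsection{A criterion for membership in a Hopf subalgebra}

\begin{lemma}\label{lem:key}
Let $u\supseteq \ku G$ be a Hopf subalgebra of $H$ with $\gr u=R_u\#\ku G$. Assume that $[R]/[R_u]\in\mathbb Z[\Sigma][[t]]$. Let $w\in H$ have weight $\psi\notin\Xi$ and satisfy $\Delta(w)\in g\ot w+H\ot u$ for some $g\in G$. Then $w\in u$.
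\end{lemma}

\pf
Suppose not. Subtracting an element of $u$ of weight $\psi$, we may assume that the leading term $\overline w\in A=\gr H$ is not in $A'=\gr u$. Then $\Delta(\overline w)\in g\ot\overline w+A\ot A'$.

Write $A=\bigoplus_ke_kA'$, where $e_0=1$ and the $e_k\in R$ are homogeneous. By hypothesis their types $(h_k,\psi_k)$ are transparent. Write $\overline w=\sum e_kb_k$ with $b_k\in A'$. Among the $k\ne0$ with $b_k\ne0$, choose one with $\deg e_k$ maximal.

Let $\varpi:A\to A/AA'^{+}$ be the projection; the $\varpi(e_j)$ form a basis of its image. We compute the coefficient of $\varpi(e_k)$ in $(\id\ot\varpi)\Delta(\overline w)$ in two ways. By the choice of $k$ it is $h_kb_k$, and by the hypothesis on $w$ it is $\varepsilon(b_k)g$. So $b_k$ is a non-zero multiple of a group element, and $e_kb_k$ has weight $\psi_k\in\Xi$. But it has weight $\psi$, since the decomposition of $A$ is stable under conjugation. This is a contradiction.
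\epf

\section{Post-Nichols algebras}\label{sec:post}

\subsection{Two known results}
Recall that the graded dual of a post-Nichols algebra of $V$ is a pre-Nichols algebra of $V^*$, and that $V$ and $V^*$ have the same Dynkin diagram. Let $W$ be a finite-dimensional Yetter-Drinfeld module over $\ku G$ with $\dim\NA(W)<\infty$.

\begin{theorem}\label{th:AKM} \cite[Proposition 6.2]{AKM}
None of the defining relations of $\NA(W)$ given in \cite{An1} has the type of a vertex of $W$. \qed
\end{theorem}

\begin{theorem}\label{th:eminent} \cite{ASa,ACS1,ACS2}
Let $W$ be connected and admissible. There is a pre-Nichols algebra $\widehat\NA(W)$ that projects onto every pre-Nichols algebra of $W$ with finite $\GK$. The quotient $[\widehat\NA(W)]/[\NA(W)]$ is the class of a polynomial ring in finitely many variables of transparent type. \qed
\end{theorem}

The second assertion is read off from the PBW bases. Apart from a few diagrams of rank $2$ and $3$, $\widehat\NA(W)$ is the distinguished pre-Nichols algebra. The variables are then the powers $x_\beta^{N_\beta}$ of the Cartan root vectors, whose types are transparent \cite{An2}. In the remaining cases there are in addition one or two non-nilpotent primitive elements $z$ that are central in the braided sense. Their types are transparent too: $[z,z]_c=0$ forces the label to be $1$, and applying $\Delta$ to $[z,x_i]_c=0$ shows that $z$ is not joined to $x_i$.

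\subsection{Admissible braidings}

\begin{prop}\label{prop:central}
Let $V$ be admissible, and let $R$ be a post-Nichols algebra of $V$ with $\GK R<\infty$. Then $\dim\NA(V)<\infty$ and $[R]/[\NA(V)]\in\mathbb Z[\Sigma][[t]]$. Moreover $P=R^d$ has a regular sequence $z_1,\dots,z_r$ of homogeneous normal elements, of transparent type and degree $\geq 2$, with $P/\langle z_1,\dots,z_r\rangle=\NA(V^*)$.
\end{prop}

\pf
The first claim follows from Theorem \ref{th:roots}. Put $W=V^*$, and let $P'$ be a pre-Nichols algebra of $W$ with finite $\GK$.

Let $i,j$ lie in different components of $W$. We claim that the primitive element $v=[x_i,x_j]_c$ vanishes in $P'$. Otherwise $\NA(W\oplus\ku v)$ embeds into the graded Hopf algebra associated to the coradical filtration of $P'$, so it has finite $\GK$. If the label of $v$ is not $1$, this Nichols algebra is finite-dimensional. It has a quadratic relation of the type of $v$, against Theorem \ref{th:AKM}. If the label is $1$, then $v$ is isolated. This gives $\langle s_i,s_k\rangle=1$ for all $k$ in the component of $i$, including $k=i$. So $i$ is an isolated vertex labelled $\pm1$, which is excluded. The claim follows.

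Hence $P'$ is a quotient of the braided tensor product $\widehat P$ of the algebras of Theorem \ref{th:eminent}, taken over the components of $W$. The subalgebra of $R$ generated by the degrees $\le n$ is a finitely generated post-Nichols algebra, so its graded dual has finite $\GK$ by \cite[Lemma 3.3]{AAH1}. Therefore it is contained in $\widehat P^d$. As $n$ is arbitrary, $R\subseteq\widehat P^d$ and $P$ is a quotient of $\widehat P$.

Let $Z$ be the algebra of right coinvariants of $\pi:P\to\NA(W)$. It is a left coideal subalgebra stable under the braided adjoint action, and $P\simeq Z\ot\NA(W)$ as a left $Z$-module. It is a quotient of the analogous subalgebra of $\widehat P$, so all its types are transparent. This proves the second claim.

By Lemma \ref{lem:Xi}, $W\ot Z$ and $Z$ have no weight in common. Thus $W$ acts on $Z$ by zero, that is, $Z$ is central in the braided sense. For the same reason the left coaction $(\pi\ot\id)\Delta:Z\to\NA(W)\ot Z$ has no component in $W\ot Z$. Since $\NA(W)$ is coradically graded, this coaction is trivial. Comparing Hilbert series, $Z$ equals the algebra of left coinvariants, and so $Z$ is a Hopf subalgebra.

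Thus $Z$ is a commutative connected graded Hopf algebra in the symmetric category of $\Sigma$-graded vector spaces, in which all labels are $1$. After a twist as in \cite{Sc}, the Hopf-Leray theorem shows that $Z$ is a skew polynomial ring. It has finitely many generators $z_1,\dots,z_r$ because its growth is polynomial. They form a regular sequence since $P$ is free over $Z$.
\epf

Let $L\supseteq\ku G$ be a Hopf algebra and $g\in G$. Consider the cobar complex computing $\Cotor_L(\ku_g,\ku_1)$. In low degrees its differential is
\begin{align*}
da&=\Delta(a)-a\ot1-g\ot a,\\
d\sigma&=(\Delta\ot\id)\sigma+\sigma\ot1-g\ot\sigma-(\id\ot\Delta)\sigma,
\end{align*}
for $a\in L$ and $\sigma\in L\ot L$. The group $G$ acts on it by conjugation. We write $\Hh^2(L,s)$ for the part of weight $\chi$ of its second cohomology. If $L=R\#\ku G$, this is the component of type $s$ of $\Cotor^2_R(\ku,\ku)=\Ext^2_{R^d}(\ku,\ku)$.

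\begin{lemma}\label{lem:gysin}
In the situation of Proposition \ref{prop:central}, the map
$\Hh^2(\NA(V)\#\ku G,s)\to\Hh^2(R\#\ku G,s)$ is surjective for every $s\in\Sigma$.
\end{lemma}

\pf
Let $P_j=P/\langle z_1,\dots,z_j\rangle$. The element $z_j$ is normal and regular in $P_{j-1}$. So the change of rings spectral sequence has two rows, and it gives an exact sequence of Yetter-Drinfeld modules
\[
\Ext^2_{P_j}(\ku,\ku)\to\Ext^2_{P_{j-1}}(\ku,\ku)\to\Ext^1_{P_j}(\ku,\ku)\ot(\ku z_j)^*.
\]
As $P_j$ is generated in degree one, the last term is $V\ot(\ku z_j)^*$. It has no transparent type by Lemma \ref{lem:Xi}. Hence the first map is surjective in type $s$. Now compose these maps for $j=r,\dots,1$.
\epf

\subsection{Vertices labelled $1$}\label{subsec:label1}
For a Yetter-Drinfeld module $W$, write $W=W_{\mathrm c}\oplus W_{\mathrm q}$, where $W_{\mathrm c}$ is spanned by the vertices labelled $1$ and $W_{\mathrm q}$ by the others.

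\begin{prop}\label{prop:label1}
Assume that no label of $V$ has order $2$ or $3$. If $R$ is a post-Nichols algebra of $V$ with $\GK R<\infty$, then $[R]/[\NA(V_{\mathrm q})]\in\mathbb Z[\Sigma][[t]]$.
\end{prop}

\pf
Fix $n$. It suffices to prove the claim in degrees $\le n$. So we may replace $R$ by the subalgebra generated by these degrees; then its Hilbert series has polynomial growth.

Starting from $R$, pass alternately to the graded Hopf algebra associated to the powers of the augmentation ideal and to the one associated to the coradical filtration. We always keep the original grading, so the class does not change. The first operation preserves the space of indecomposables and makes it primitive. The second preserves the space of primitives and makes it indecomposable. The dimensions of these spaces in degrees $\le n$ therefore increase until they stabilize. We arrive at a Hopf algebra that is generated by primitive elements and agrees in degrees $\le n$ with a Nichols algebra $\NA(W)$. Here $W=W^1\oplus\dots\oplus W^n$ and $W^1=V$. The Hilbert series of $\NA(W)$ is bounded by that of $R$, so $\GK\NA(W)<\infty$. By Theorem \ref{th:roots},
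\[
\NA(W)=\NA(W_{\mathrm q})\ot\NA(W_{\mathrm c}),\qquad \dim\NA(W_{\mathrm q})<\infty,
\]
and the types of $W_{\mathrm c}$ are transparent. It remains to show that $W_{\mathrm q}=V_{\mathrm q}$.

Fix a degree $k$ with $2\le k\le n$, and a type. In the reduced cobar complex, $\dim\Cotor^2-\dim\Cotor^1$ is the dimension of the $2$-cocycles minus that of the $1$-cochains. This number cannot decrease on passing to an associated graded. It is non-negative for $R$, which has no primitives in degree $k$. Hence each type of $W^k$ occurs in the degree $k$ part of
\[
\Cotor^2_{\NA(W)}(\ku,\ku)=\Cotor^2_{\NA(W_{\mathrm q})}(\ku,\ku)\oplus(W_{\mathrm q}\ot W_{\mathrm c})\oplus\textstyle\bigwedge^2W_{\mathrm c}.
\]

Suppose that $w$ is a vertex of $W_{\mathrm q}$ of minimal degree $k\ge2$. By duality, the types in the first summand are types of defining relations of $\NA(W_{\mathrm q})$; the type of $w$ is not among them by Theorem \ref{th:AKM}. The types in the last summand have label $1$. So the type of $w$ is the product of a transparent type and the type of a vertex $w'$ of $W_{\mathrm q}$ of smaller degree. By minimality $w'$ is a vertex of $V_{\mathrm q}$. Then $w$ and $w'$ have the same label $q$, of order $>3$, and are joined by an edge $q^2$. Such a diagram has infinite $\GK$ \cite{AAH2}, a contradiction.
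\epf

\section{Liftings}\label{sec:liftings}

In \S\S\ref{subsec:u}--\ref{subsec:exhaust} we assume that $V$ is admissible.

\subsection{The subalgebra generated in degree one}\label{subsec:u}
Let $\dim\NA(V)<\infty$. We need the following form of the classification of liftings; see \cite{AAGMV} for the strategy and \cite[Theorem 3.5]{AG1} and its proof. The defining relations of $\NA(V)$ can be split into sets $\mathcal G_0,\dots,\mathcal G_m$ that allow the following recursion, starting from $L_0=T(V)\#\ku G$. Each $r\in\mathcal G_k$, of type $(g_r,\chi_r)$, has a modification $\widetilde r\in L_k$ that is $g_r$-primitive of weight $\chi_r$. For any scalars $\lambda_r$, with $\lambda_r=0$ if $\chi_r\ne\varepsilon$, one sets
\[
L_{k+1}=L_k/\langle\widetilde r-\lambda_r(1-g_r):r\in\mathcal G_k\rangle .
\]
Then $L_{m+1}$ is a lifting of $\NA(V)$ and a cocycle deformation of $\NA(V)\#\ku G$.

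\begin{prop}\label{prop:u}
Let $\GK H<\infty$, and let $u$ be the subalgebra generated by $G$ and the $x_i$. Then $\dim\NA(V)<\infty$ and $u$ is a lifting of $\NA(V)$. If $u\subseteq H'\subseteq H$ is a Hopf subalgebra and $s\in\Sigma$, then $\Hh^2(u,s)\to\Hh^2(H',s)$ is surjective.
\end{prop}

\pf
By Theorem \ref{th:roots}, $\dim\NA(V)<\infty$. Suppose that the Hopf algebra map $L_0\to H$ factors through $L_k$. For $r\in\mathcal G_k$ the image of $\widetilde r$ is $g_r$-primitive of weight $\chi_r$. By Theorem \ref{th:AKM} it equals $\lambda_r(1-g_r)$ for some $\lambda_r$, which can be taken to be $0$ if $\chi_r\ne\varepsilon$. So the map factors through $L_{k+1}$. The resulting map $L_{m+1}\to H$ is injective on the first term of the coradical filtration, hence injective. Its image is $u$.

In particular $u\simeq\gr u$ as coalgebras. So the groups $\Cotor^2$ between simple comodules have the same total dimension for $u$ and for $\gr u$. Consequently no differential leaves degree $2$ in the spectral sequence of the coradical filtration. In other words, every homogeneous $2$-cocycle of $\gr u$ is the leading term of a $2$-cocycle of $u$, which we may take of the same weight.

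Let $\sigma$ be a $2$-cocycle of $H'$ of type $s$. By Lemma \ref{lem:gysin}, applied to $\gr H'$, its leading term is the sum of a cocycle of $\gr u$ and a coboundary. Lift both and subtract them from $\sigma$. This lowers the filtration degree, and we conclude by induction.
\epf

\subsection{Twisted derivations}\label{subsec:twisted}
Let $u$ be a lifting of $\NA(V)$, with $\dim\NA(V)<\infty$, and let $s\in\Sigma$. A \emph{twisted derivation of type $s$} is a pair $(\delta,\sigma)\in\operatorname{End}(u)\times(u\ot u)$ such that, for all $a,b\in u$ and $s'\in\Sigma$,
\begin{gather}
\delta(ab)=\delta(a)b+\tau_s(a)\delta(b),\qquad \delta(G)=0,\label{eq:T1}\\
\Delta\delta(a)=\delta(a_{(1)})\ot a_{(2)}+ga_{(1)}\ot\delta(a_{(2)})+\sigma\Delta(a)-\Delta(\tau_s(a))\sigma,\label{eq:T2}\\
d\sigma=0,\qquad(\varepsilon\ot\id)\sigma=(\id\ot\varepsilon)\sigma=0,\label{eq:T3}\\
\tau_{s'}\delta=\chi(g')\delta\tau_{s'},\qquad(\tau_{s'}\ot\id)\sigma=(\Ad g'\ot\tau_{s'})\sigma=\chi(g')\sigma.\label{eq:T4}
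\end{gather}
These equations are linear. Let $\ft_s$ be their space of solutions, and set $\ft=\bigoplus_{s\in\Sigma}\ft_s$.

Let $L\supseteq u$ be a bialgebra and $y\in L$. Define $\delta_y$ and $\sigma_y$ by
\begin{equation}\label{eq:ore}
ya=\tau_s(a)y+\delta_y(a)\quad(a\in u),\qquad\Delta(y)=y\ot1+g\ot y+\sigma_y .
\end{equation}
Let $\fp_s(L)=\{y\in L:(\delta_y,\sigma_y)\in\ft_s\}$, and let $\fp(L)$ be the external direct sum of these spaces. Suppose that $y$ has weight $\chi$, that $\varepsilon(y)=0$, that $\delta_y(u)\subseteq u$ and that $\sigma_y\in u\ot u$. Then \eqref{eq:T1}--\eqref{eq:T3} hold automatically, by \eqref{eq:tau} and the bialgebra axioms. Conversely, \eqref{eq:T1}--\eqref{eq:T3} say that adjoining to $u$ a free generator for each element of a homogeneous basis of $\ft$, subject to \eqref{eq:ore}, gives a bialgebra $u\ot T(\ft)$. All twisted derivations are realized in it.

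For $y\in\fp_s(L)$ and $y'\in\fp_{s'}(L)$ put $[y,y']=yy'-\chi'(g)y'y$. Write $(\delta,\sigma)$ and $(\delta',\sigma')$ for their twisted derivations, and let $D(a\ot b)=\delta(a)\ot b+ga\ot\delta(b)$, with $D'$ defined in the same way. By \eqref{eq:T4},
\[
(y\ot1+g\ot y)\,\sigma'-\chi'(g)\,\sigma'\,(y\ot1+g\ot y)=D(\sigma').
\]
From this, its analogue for $y'$, and the first equation in \eqref{eq:T4}, we get
\begin{equation}\label{eq:bracket}
\begin{aligned}
\delta_{[y,y']}&=\delta\delta'-\chi'(g)\delta'\delta,\\
\sigma_{[y,y']}&=D(\sigma')-\chi'(g)D'(\sigma)+\sigma\sigma'-\chi'(g)\sigma'\sigma.
\end{aligned}
\end{equation}
This pair takes values in $u$ and visibly satisfies \eqref{eq:T4}, so $[y,y']\in\fp_{ss'}(L)$.

By a \emph{graded Lie algebra} we mean a $\Sigma$-graded Lie algebra with the commutation factor $(s,s')\mapsto\chi'(g)$, in the sense of \cite{Sc}. All labels are $1$, so there are no odd elements, and the PBW theorem holds. We have shown that $\fp(L)$ is a graded Lie algebra. Taking $L=u\ot T(\ft)$, we see that \eqref{eq:bracket} makes $\ft$ a graded Lie algebra, and that $y\mapsto(\delta_y,\sigma_y)$ is a morphism $\fp(L)\to\ft$ for every $L$.

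Let $\fa=\fp(u)$, and let $\iota:\fa\to\ft$ be this morphism. We have
\begin{equation}\label{eq:inner}
\tau_{s'}(a)=\chi(g')a,\qquad a\in\fa_s,\ s'\in\Sigma .
\end{equation}
Indeed, $v=\tau_{s'}(a)-\chi(g')a$ satisfies $\Delta(v)=v\ot1$ by \eqref{eq:T4}, so it is a scalar. It vanishes if $\chi\ne\varepsilon$, since it has weight $\chi$. It also vanishes if $\chi=\varepsilon$, since $\tau_{s'}$ has finite order.

By \eqref{eq:inner}, $[y,a]=\delta_y(a)$ for $y\in\fp(L)$ and $a\in\fa$. Hence $\fa$ is an ideal of $\fp(L)$ and $\iota(\fa)$ is an ideal of $\ft$. We define
\[
\fl(u)=\ft/\iota(\fa),\qquad
\fl_0(u)=\ker\Big(\fl(u)\to\bigoplus_{s\in\Sigma}\Hh^2(u,s),\ \ (\delta,\sigma)\mapsto[\sigma]\Big).
\]

\subsection{The Hopf algebras $\Ug(u,\fp)$}\label{subsec:U}
A \emph{Lie datum} for $u$ is a finite-dimensional graded Lie algebra $\fp\supseteq\fa$, together with a morphism $\fp\to\ft$, $y\mapsto(\delta_y,\sigma_y)$, that extends $\iota$ and satisfies $[y,a]=\delta_y(a)$ for all $a\in\fa$. Put $\fm=\fp/\fa$. The datum is \emph{proper} if the map $\fm\to\bigoplus_s\Hh^2(u,s)$, $y\mapsto[\sigma_y]$, is injective. Then $\fm$ is a subalgebra of $\fl(u)$ with $\fm\cap\fl_0(u)=0$.

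\begin{lemma}\label{lem:data}
A proper Lie datum is a central extension of the preimage of $\fm$ in $\ft$ by $\ker\iota$. If $G$ acts faithfully on $V$, then $\ker\iota=0$, and the proper Lie data correspond bijectively to the graded subalgebras $\fm\subseteq\fl(u)$ with $\fm\cap\fl_0(u)=0$.
\end{lemma}

\pf
By properness, the kernel of $\fp\to\ft$ is $\ker\iota$. An element of $\ker\iota$ of type $s$ is $g$-primitive of weight $\chi\in\Xi$. By Lemma \ref{lem:Xi} it is a multiple of $1-g$, so it is killed by every $\delta_y$. If it is non-zero, then $\chi=\varepsilon$, and $g\neq 1$ acts trivially on $V$ by transparency. When $\iota$ is injective, the preimage in $\ft$ of any $\fm$ as in the statement is a proper Lie datum.
\epf

Let $\Ug(u,\fp)$ be the algebra generated by $u$ and by elements $\hat y$, linear in $y\in\fp$, with the relations
\[
\hat y\,b=\tau_s(b)\hat y+\delta_y(b),\qquad
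\hat y\hat y'-\chi'(g)\hat y'\hat y=\widehat{[y,y']},\qquad \hat a=a,
\]
for $y\in\fp_s$, $y'\in\fp_{s'}$, $b\in u$ and $a\in\fa$. Set $\Delta(\hat y)=\hat y\ot1+g\ot\hat y+\sigma_y$ and $\varepsilon(\hat y)=0$.

\begin{prop}\label{prop:U}
$\Ug=\Ug(u,\fp)$ is a noetherian pointed Hopf algebra with group $G$. It is a free $u$-module on the ordered monomials in a homogeneous basis of $\fm$, and $\GK\Ug=\dim\fm$. Moreover $\fp(\Ug)=\fp$.

If $\fp$ is proper, then all skew-primitive elements of $\Ug$ lie in $u$. Two such Hopf algebras are isomorphic if and only if the pairs $(u,\fp)$ are.
\end{prop}

\pf
By \eqref{eq:T1}, \eqref{eq:T4} and \eqref{eq:bracket}, the operators $\delta_y$ and $\tau_s$ make $u$ a module algebra over $U(\fp)\#\ku\Sigma$. Hence the first two families of relations define an algebra $A=u\ot U(\fp)$. For $a\in\fa_s$ put $z_a=\hat a-a\in A$. Using \eqref{eq:inner} we find
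\[
z_ab=\tau_s(b)z_a\quad(b\in u),\qquad[\hat y,z_a]=z_{[y,a]},\qquad[z_a,z_{a'}]=z_{[a,a']}.
\]
So the left ideal generated by the $z_a$ is two-sided, and the quotient by it is $\Ug$. Choose homogeneous $y_1,\dots,y_m\in\fp$ lifting a basis of $\fm$. By the PBW theorem, $A$ is a free left $u$-module on the ordered monomials in $\hat y_1,\dots,\hat y_m$ followed by the $z_a$, where $a$ runs over a basis of $\fa$. The ideal is spanned over $u$ by the monomials that contain some $z_a$. This gives the basis of $\Ug$.

The map $\Delta$ respects the three families of relations by \eqref{eq:T2}, by \eqref{eq:bracket}, and by the definition of $\iota$, respectively. It is coassociative and counital by \eqref{eq:T3}. Filter $\Ug$ by giving $u$ degree $0$ and the $\hat y$ degree $1$. This is a bialgebra filtration, so $\Ug$ is pointed with group $G$, and hence it is a Hopf algebra. The associated graded is the bosonization $S(\fm)\#u$ of the skew polynomial ring $S(\fm)$. It is a finite module over $S(\fm)$, so $\Ug$ is noetherian with $\GK\Ug=\dim\fm$.

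Let $w\in\Ug$ have filtration degree $n\ge1$ and satisfy $\Delta(w)\in w\ot1+g\ot w+u\ot u$. Its leading term is $g$-primitive in $S(\fm)\#u$. So it lies in $S^n(\fm)$ and is primitive there, whence $n=1$. If $w$ has weight $\chi$, then $w\in u+\hat y$ for some $y\in\fp_s$. This proves that $\fp(\Ug)=\fp$. If moreover $w$ is $g$-primitive, then $\sigma_y$ is a coboundary although $y\notin\fa$. This is impossible when $\fp$ is proper.

Finally, for proper $\fp$ the pair $(u,\fp)$ is recovered from $\Ug$: the subalgebra $u$ is generated by the group-like and skew-primitive elements, and $\fp=\fp(\Ug)$.
\epf

\subsection{Exhaustion}\label{subsec:exhaust}

\begin{prop}\label{prop:exhaust}
Let $\GK H<\infty$, and let $u$ be as in Proposition \ref{prop:u}. Then $\fp=\fp(H)$ is a proper Lie datum and $H\simeq\Ug(u,\fp)$.
\end{prop}

\pf
If $y\in\fp_s$ and $\sigma_y=da$ with $a\in u$, then $y-a$ is skew-primitive, so $y\in u$. Thus $\fp/\fa$ embeds into $\bigoplus_s\Hh^2(u,s)$. Hence $\fp$ is finite-dimensional, and it is a proper Lie datum. The natural Hopf algebra map $\Ug(u,\fp)\to H$ is injective on skew-primitive elements by Proposition \ref{prop:U}, so it is injective. Let $H'$ be its image, write $\gr H'=R'\#\ku G$, and suppose that $H'\neq H$.

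Let $n$ be minimal with $R'^{\,n}\neq R^n$, so that $H_{n-1}\subseteq H'$. By Proposition \ref{prop:central}, $[R]/[R']\in\mathbb Z[\Sigma][[t]]$. Hence $R^n/R'^{\,n}$ has only transparent types. Lift a non-zero element of type $s\in\Sigma$ to $y\in H_n\setminus H'$ of weight $\chi$. Then $dy\in H_{n-1}\ot H_{n-1}$ is a $2$-cocycle of $H'$ of type $s$. By Proposition \ref{prop:u}, after subtracting from $y$ an element of $H'$ of weight $\chi$, we may assume that
\[
\sigma_y=dy\in u\ot u .
\]
We will modify $y$ by elements of $u$ so that $y\in\fp_s$. This contradicts $y\notin H'$.

For $s'\in\Sigma$ we have $\Delta\rho_{s'}=(\id\ot\rho_{s'})\Delta$. Therefore $\Delta(\rho_{s'}(y)-y)\in u\ot H$, and so $\rho_{s'}(y)-y\in u$. Replace $y$ by its average over $\Sigma$, and subtract the scalar $\varepsilon(y)$. Now $y$ is fixed by all $\rho_{s'}$, so $\tau_{s'}(y)=\chi(g')y$ by \eqref{eq:tau}.

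Next consider $w=\delta_y(x_i)=yx_i-\chi_i(g)x_iy$. Since $s$ is transparent, $yg_i=\chi_i(g)g_iy$. Hence
\[
\Delta(w)=w\ot1+gg_i\ot w+\sigma_y\Delta(x_i)-\chi_i(g)\Delta(x_i)\sigma_y\in gg_i\ot w+H\ot u .
\]
The weight $\chi\chi_i$ of $w$ is not in $\Xi$. By Lemma \ref{lem:key} and Proposition \ref{prop:central}, $w\in u$. As $\delta_y(G)=0$ and $\delta_y$ is a $\tau_s$-derivation, $\delta_y(u)\subseteq u$. Thus \eqref{eq:T1}--\eqref{eq:T3} hold. Applying $\tau_{s'}$ to \eqref{e q:ore} and using \eqref{eq:tau} gives \eqref{eq:T4}. So $y\in\fp_s$.
\epf

\begin{remark}
Let $G$ be any finite group, and suppose that the support of $V$ generates an abelian subgroup $\Gamma$. By \cite{Mo}, $H$ is a crossed product of $\ku[G/\Gamma]$ and a Hopf subalgebra with group $\Gamma$ and the same braided vector space $V$. Theorem \ref{th:main} applies to this subalgebra. If $|G|$ is odd and $\dim\NA(V)<\infty$, then $\Gamma$ is abelian by \cite{AHV}, and $V$ is automatically admissible.
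\end{remark}

\subsection{Small quantum groups}

\pf[Proof of Theorem \ref{th:lusztig}]
The algebra $u=u_q(\fg)$ is a lifting of $\NA(V)$, where $V$ is spanned by the $E_i$ and $F_iK_i$, of types $(K_i,\chi_i^{\pm1})$. This braiding is admissible. The condition on $\ell$ implies that $G$ acts faithfully and that $\Sigma$ is trivial. We show that $\fl(u)=\fg$ and $\fl_0(u)=\fh$.

Let $y$ be $E_i^{(\ell)}$ or $F_i^{(\ell)}$. It commutes with $G$, and $dy\in u\ot u$. For $a\in u$ the commutator $[y,a]$ is coinvariant under $\Fr$, so it lies in $u$. Thus $y\in\fp(U)$. Since $\Fr$ maps $\fp(U)$ into $\fg$ with kernel $\fa$, we get $\fp(U)/\fa=\fg$, and hence a morphism $\fg\to\fl(u)$.

This morphism is not zero. Indeed, let $T$ be the subalgebra generated by $G$ and $E_i$. The triangular decomposition gives a coalgebra projection $u\to T$. So if $dE_i^{(\ell)}\in T\ot T$ were a coboundary in $u$, it would be one in $T$. But it is non-zero of degree $\ell$, and $T$ vanishes in that degree. As $\fg$ is simple, $\fg$ embeds into $\fl(u)$.

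Let $\theta$ be the rank of $\fg$ and $\nu$ its number of positive roots. An element of $\fl_0(u)$ is represented by a pair $(\delta,0)$. Such a $\delta$ preserves the skew-primitive elements of each type, so $\delta(E_i)=\kappa_iE_i$ for some scalars $\kappa_i$. The relation for $[E_i,F_i]$ then gives $\delta(F_i)=-\kappa_iF_i$. Thus $\dim\fl_0(u)\le\theta$, and $\fl_0(u)$ has degree zero for the grading by the root lattice.

The algebra $\NA(V)$ is presented by the quantum Serre relations, the commutation relations between its two components, and the $\ell$-th powers of the $2\nu$ root vectors \cite{AS1}. Only the latter have trivial type, so $\dim\Hh^2(u,(1,\varepsilon))\le2\nu$. Therefore $\dim\fl(u)\le\theta+2\nu=\dim\fg$. We conclude that $\fl(u)=\fg$, that $\dim\fl_0(u)=\theta$, and that $\fl_0(u)=\fh$.

By Theorem \ref{th:main}, the Hopf algebras in question are the $\Ug(u,\fp)$, where $\fp\subseteq\fp(U)$ is the preimage of a subalgebra $\fm$ with $\fm\cap\fh=0$. By Proposition \ref{prop:U}, $U=\Ug(u,\fp(U))$, and $\Ug(u,\fp)$ is the subalgebra generated by $u$ and $\fp$. The PBW basis shows that this is the subalgebra in the statement.
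\epf

For instance, the skew-symmetric matrices in $\mathfrak{sl}_n$ give a Hopf algebra that has the same skew-primitive elements as $u_q(\mathfrak{sl}_n)$ and projects onto $U(\mathfrak{so}_n)$.

\subsection{Liftings with vertices labelled $1$}

\pf[Proof of Theorem \ref{th:extension}]
Write $\gr u=R_u\#\ku G$. Proposition \ref{prop:label1} applies to $R$ and to $R_u$. Since the vertices labelled $1$ are isolated, a type that is transparent for $R_u^1$ is transparent for $V$. Hence $[R]/[R_u]\in\mathbb Z[\Sigma][[t]]$. So $R$ has a basis $(e_k)$ as a left $R_u$-module consisting of homogeneous elements of transparent type. Lift each $e_k$ to an element $y_k\in H$ of the same weight. Then $H_n\subseteq H_{n-1}+\sum_{\deg e_k\le n}u\,y_k$.

Let $q_i\ne1$. We prove by induction on $n$ that $\ad(H_n)x_i\subseteq u$; this is clear for $n=0$. Since $\ad(u)u\subseteq u$, it suffices to treat $w=\ad(y)x_i$, where $y=y_k$ has degree $n$ and type $s\in\Sigma$. We have
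\begin{gather*}
\Delta(w)=w\ot1+y_{(1)}g_i\mathcal S(y_{(3)})\ot\ad(y_{(2)})x_i,\\
y_{(1)}\ot y_{(2)}\ot y_{(3)}\in g\ot y\ot1+H\ot H_{n-1}\ot H .
\end{gather*}
By the induction hypothesis, $\Delta(w)\in gg_i\ot w+H\ot u$. The weight $\chi\chi_i$ of $w$ is not in $\Xi$, so $w\in u$ by Lemma \ref{lem:key}.

Let $N$ be the subalgebra generated by the spaces $\ad(H)x_i$ with $q_i\ne1$. It is a left coideal subalgebra stable under the adjoint action. By the above, $N\subseteq u$, so $u=N\,\ku G$. Also $\overline H=H/HN^+$. Since $H$ is pointed and $G$ is finite, $H$ is faithfully flat over $N$ and $N=H^{\operatorname{co}\overline H}$ \cite{Ma}.

Finally, $\overline H$ is spanned by the images of the elements $hy_k$ with $h\in G$, so all its weights lie in $\Xi$. Consider a vertex of its Dynkin diagram, represented by a $g'$-primitive element $a$ of weight $\chi$. Choose $g$ with $(g,\chi)\in\Sigma$. The algebra map $\chi$ of Lemma \ref{lem:char} kills the $x_i$ with $q_i\neq1$, so \eqref{eq:YD} holds in $\overline H$. Applying it to $a$, modulo the coradical, gives $\chi(g')^{-1}=\chi(g)=1$. So the vertex is labelled $1$.
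\epf

\end{document}
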